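# THE LARGE-$N$ GROUND STATE OF THE KAGOMÉ ANTIFERROMAGNET

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The $Sp(N)$ theory of the kagomé antiferromagnet is built on one saddle point, Sachdev's $Q_1=-Q_2$ state, which was selected from a small family of periodic candidates. We prove that in the thermodynamic limit it is the global minimum of the $N=\infty$ energy for every value of the "spin" $\kappa=n_b/N$. The competitors are arbitrary complex bond fields, and the minimum is unique up to gauge transformations. The proof bounds the zero-point energy of any pairing field from below by a site average of the energies of uniform states. For the quantum Hamiltonian itself we obtain, to leading order in $N$, (*i*) the exact ground state energy and (*ii*) the absence of spin-Peierls order.

## 1. INTRODUCTION

Sachdev's lectures [1] classify the quantum disordered states of two-dimensional antiferromagnets using the bosonic large-$N$ method [2,3]. Collinear states are found to have confined spinons and, in general, spin-Peierls order. Coplanar states have no spin-Peierls order and carry free bosonic spinons. A principal example of the second class [4] is the nearest-neighbor model on the kagomé lattice,

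$$
{\cal H}=-\frac{J}{2N}\sum_{\langle ij\rangle}{\cal A}_{ij}^\dagger{\cal A}_{ij},\qquad 
{\cal A}_{ij}=\sum_{m=1}^N A^{(m)}_{ij},\qquad A_{ij}=b_{i\uparrow}b_{j\downarrow}-b_{i\downarrow}b_{j\uparrow}. \tag{1}
$$

Here $m$ labels $N$ pairs of boson flavors, and every site holds $n_b$ bosons. We set $J=1$.

The analysis in [1,4] starts from a uniform configuration of the bond field $Q_{ij}$. The energy is not convex in this field, and on the kagomé lattice the competition is severe. At large $\kappa$ all classical ground states tie at leading order. At small $\kappa$ the uniform state ties at leading order with every dimer covering. Three questions therefore precede any discussion of fluctuations:

- Can a modulated field, such as a valence-bond crystal with a large unit cell, have lower energy?
- Can complex phases lower the energy, or leave it unchanged?
- Does the ground state of (1) follow the uniform saddle point when $N$ and the volume grow together?

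Earlier work addressed the first two questions within symmetry classes [4–6], by an expansion at small $\kappa$ with uniform chemical potential [7], or by numerical searches on clusters [8]. We answer all three for every $\kappa>0$.

Our starting point is reflection positivity [9], in the spirit of Lieb's flux phase theorem [10] and of Frank and Lieb's reduction of graphene to Kekulé distortions [11]. The remaining three-parameter fermion problem was recently studied in [12]. The bosonic problem has two further difficulties. The site-dependent chemical potentials must be maximized over, and they spoil reflection positivity. The Kekulé-type distortions that survive the reflections must also be excluded.

Section 2 states the results. Section 3 proves the determinant inequality on which they rest, and Section 4 applies it to the mean-field energy. Section 5 treats the Hamiltonian (1), and Section 6 compares with earlier work. All proofs are analytic.

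## 2. MEAN-FIELD ENERGY AND RESULTS

### 2.A The uniform state

Joining the centers of adjacent hexagons gives a triangular tessellation ${\cal T}$. Each face of ${\cal T}$ contains one kagomé triangle, and each edge has a site at its midpoint. The lines of ${\cal T}$ are mirror lines that cut no bond.

Let ${\bf u}_1,{\bf u}_2,{\bf u}_3$ be edge vectors of ${\cal T}$ at $120^\circ$ to each other. Color the vertices by $\mathbb Z_3$ so that a step along any ${\bf u}_p$ raises the color by one. Give each site the color missing from the ends of its edge. This is the $\sqrt3\times\sqrt3$ pattern, and the mirrors preserve it.

On each bond put $Q^0_{ij}=\pm1$ according as the color of $j$ exceeds that of $i$ by $\pm1$. This is the $Q_1=-Q_2$ state of [4]. Let $\sigma$ be the normalized distribution of the eigenvalues $s$ of $Q^0Q^{0\dagger}$ on the infinite lattice. We will see that $0\le s\le12$. Define

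$$
Q_\nu=\frac14\Big[(1+\kappa)\nu-\int\!\sqrt{\nu^2-s}\,d\sigma\Big],\qquad Q_*=\min_{\nu\ge2\sqrt3}Q_\nu>0, \tag{2}
$$

and let $\nu_*$ be the minimizer.

### 2.B The variational problem

Let $\Lambda$ be a torus of $L\times L$ nine-site cells, and let $Q_{ij}=-Q_{ji}$ be any complex field on its bonds. Let $E_0(\lambda,Q)$ be the infimum of the spectrum of the two-flavor Hamiltonian

$$
\hat h(\lambda,Q)=\sum_i\lambda_in_i-\sum_{\langle ij\rangle}\big(Q_{ij}A_{ij}^\dagger+{\rm H.c.}\big).
$$

This definition allows for condensates. After rescaling $\lambda$, the $N=\infty$ energy of [1], divided by $N|\Lambda|$, is

$$
E[Q]=\frac1{2|\Lambda|}\sup_\lambda\Big[\sum_{\langle ij\rangle}|Q_{ij}|^2+E_0(\lambda,Q)-\kappa\sum_i\lambda_i\Big]. \tag{3}
$$

The flux through an even cycle is $\Phi=\arg(Q_{12}Q^*_{32}Q_{34}Q^*_{54}\cdots)$ [7]. By *short cycles* we mean the hexagons, and the 10-cycles surrounding two hexagons that share a site. The symbol ${\rm av}$ denotes an average over sites, bonds, triangles or cycles.

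**Theorem 1.** *Fix $\kappa>0$ and let $L\to\infty$.*

*(i) Both $\inf_QE[Q]$ and $E[Q_*Q^0]$ tend to $-Q_*^2$.*

*(ii) If $E[Q]\to-Q_*^2$ along a sequence of fields, then ${\rm av}(|Q_{ij}|-Q_*)^2\to0$, and ${\rm av}(1-\cos\Phi)\to0$ over the short cycles.*

*(iii) A field on the plane with $|Q_{ij}|=1$ and $\Phi=0$ on all short cycles is gauge equivalent to $Q^0$.*

**Theorem 2.** *Let $N,L\to\infty$ in any manner, with $n_b/N\to\kappa>0$. The ground state energy of (1) satisfies $E_{\rm gs}/(N|\Lambda|)\to-Q_*^2$. In every sequence of ground states,*

$$
{\rm av}\,\big|N^{-2}\langle{\cal A}^\dagger_{ij}{\cal A}_{ij}\rangle-Q_*^2\big|\to0 .
$$

## 3. A COMPARISON INEQUALITY

Introduce

$$
K(Q)=\begin{pmatrix}0&Q\\Q^\dagger&0\end{pmatrix},\qquad q_i^2=\frac14\sum_j|Q_{ij}|^2,
$$

$$
\ell(\eta)=\frac12\int\ln(1-\eta s)\,d\sigma,\qquad {\cal L}(D,y)=\ln D+\ell(y/D^2).
$$

This section proves the following.

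**Proposition.** *Let $Q$ and $D={\rm diag}(D_i)$ be periodic on the infinite lattice, with any unit cell, and let $D_i>2\sqrt3\,q_i$. Then $D-K(Q)>0$, and*

$$
\ln\det\big(D-K(Q)\big)\ \text{per site}\ \ge\ 2\,{\rm av}\,{\cal L}(D_i,q_i^2). \tag{4}
$$

Equality holds when $D$ is uniform and $Q$ is a multiple of $Q^0$.

### 3.A Reflections

A *pattern* assigns a positive definite $6\times6$ matrix $h_t$ to each triangle $t$, periodically. The rows of $h_t$ are labeled by the color and the Nambu index. Let $f$ be $\ln\det\sum_th_t$ per triangle. Write $f(h)$ for its value when all $h_t$ equal $h$.

**Lemma 1.** *Every pattern satisfies $f\ge{\rm av}\,f(h_t)$.*

*Proof.* All patterns made from a given finite set of matrices have $\sum_th_t$ bounded above and below by fixed positive constants. Expanding the logarithm shows that $f$ is the average of a uniformly quasi-local function of the pattern. In particular, $f$ is the limit of its values on large tori.

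Cut a rectangular torus into $2m$ strips along one family of mirror lines. In the Gaussian integral for $1/\det\sum_th_t$, integrate out the sites interior to each strip. Strip $j$ becomes a real Hilbert–Schmidt kernel $T_j$ between its two boundary lines, and its mirror image gives $T_j^\dagger$. Hölder's inequality gives

$$
{\rm Tr}\,T_1\cdots T_{2m}\le\prod_j\big[{\rm Tr}(T_jT_j^\dagger)^m\big]^{1/2m}.
$$

So $f$ is at least the average, over strips, of the $f$ of the periodic pattern obtained by reflecting one strip repeatedly.

Call an edge of ${\cal T}$ defective if its two triangles carry different matrices. The operation above removes the defects on the chosen lines. On average it preserves the density of the other defects and the frequency of each matrix. Choosing the direction with the most defects multiplies the mean defect density by at most $2/3$.

Iterate this step. We obtain convex combinations of patterns whose mean $f$ does not increase and whose defect density tends to zero. By quasi-locality their mean $f$ tends to ${\rm av}\,f(h_t)$. ∎

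### 3.B The reflected determinant

Take $h=\frac12{\rm diag}(D_c)-K(Q_t)$, where $Q_t$ is an antisymmetric $3\times3$ matrix indexed by the colors $c$. Put

$$
x_c=\frac{|Q_{c+1,c+2}|^2}{D_{c+1}D_{c+2}},
$$

and let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $x_1,x_2,x_3$. The norm of $D^{-1/2}Q_tD^{-1/2}$ is $\sqrt{e_1}$. Hence

$$
h>0\iff e_1<1/4. \tag{5}
$$

A color-dependent gauge transformation makes every $Q_{c,c+1}\ge0$. In the constant pattern, $\det(D-K)$ is then $\det(D-iQ)^2$. Label the nine sites of a cell by their color $c$ and the direction $p$ of their edge. With $z_p=e^{i{\bf k}\cdot{\bf u}_p}$, we get

$$
f(h)=\sum_c\ln D_c+\tfrac13\langle\ln{\cal P}\rangle,\qquad {\cal P}=\det\big(1-\tau\otimes B-\tau^\dagger\otimes B^\dagger\big). \tag{6}
$$

The only nonzero entries of $\tau$ are $\tau_{c,c+1}=i\sqrt{x_{c+2}}$, and $B_{pp'}=(1-\delta_{pp'})(z_pz_{p'})^{1/2}$. The brackets denote the average over ${\bf k}$. Define

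$$
\alpha=9-\Big|\sum_pz_p\Big|^2,\qquad \beta=3-{\rm Re}\sum_pz_p^3,\qquad\gamma={\rm Im}\sum_pz_p^3 .
$$

Then $\langle\alpha\rangle=6$, $\langle\beta\rangle=3$ and $0\le\beta\le9/2$. Under ${\bf k}\to-{\bf k}$, $\alpha$ and $\beta$ are even and $\gamma$ is odd.

**Lemma 2.** *${\cal P}=a_0+a_1\alpha-a_2\beta+a_3\gamma$, where*

$$
\begin{aligned}
a_0&=(1-4e_1)(1-e_1)^2, & a_1&=e_2(1-e_1)-3e_3,\\
a_2&=2e_3(1-4e_1), & a_3&=4\sqrt{e_3}\,(e_2-4e_3).
\end{aligned}
$$

*Proof.* ${\cal P}$ is a symmetric Laurent polynomial in the $z_p$, with $z_1z_2z_3=1$. It is unchanged by $z_p\to e^{2\pi i/3}z_p$. So it is a combination of monomials $(\sum z_p)^j(\sum z_p^{-1})^k$ with $j\equiv k$ (mod 3).

Scale $z_1\to Rz_1$ and $z_2\to z_2/R$. The only growing entries are $O(R^{1/2})$, and they lie in the three rows or three columns with $p=3$. Hence ${\cal P}=O(R^3)$. The monomials have distinct leading terms $R^{j+k}z_1^jz_2^{-k}$, so $j+k\le3$. Thus ${\cal P}$ lies in the span of $1,\alpha,\beta,\gamma$.

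These four functions remain independent on the line $z_1=z_2=z$, $z^3=e^{i\phi}$. There

$$
\alpha=4(1-\cos\phi),\qquad 2\beta-\alpha=4\sin^2\phi,\qquad \gamma=2\sin\phi\,(1-\cos\phi).
$$

On this line the sector odd under the exchange of $p=1$ and $p=2$ contributes

$$
\det(1+z\tau+z^{-1}\tau^\dagger)=1-e_1+2\sqrt{e_3}\sin\phi .
$$

After a Schur complement, the even sector contributes

$$
\begin{aligned}
&\det\big[1-z\tau-z^{-1}\tau^\dagger-2(z^{-1/2}\tau+z^{1/2}\tau^\dagger)^2\big]\\
&\qquad=(1-4e_1)\big(1-e_1-2\sqrt{e_3}\sin\phi\big)+4(e_2-4e_3)(1-\cos\phi).
\end{aligned}
$$

Multiplying the two factors gives the stated coefficients. ∎

### 3.C The spectrum of the uniform state

Write ${\cal P}_x$ for ${\cal P}$ at $x_1=x_2=x_3=x$, so that $\langle\ln{\cal P}_x\rangle=9\ell(x)$. By (5), $s\le12$. The value $12$ is attained at ${\bf k}=0$, because $a_0$ vanishes at $x=1/12$. Using the eigenvector at ${\bf k}=0$ as a trial vector shows that the top band is at least $12-O(k^2)$. Therefore

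$$
w(\eta)=-2\eta\ell'(\eta)=\sum_{n\ge1}M_n\eta^n,\qquad M_n=\int s^nd\sigma,
$$

diverges as $\eta\to1/12$.

The variance of $\alpha$ is 6, and $\alpha,\beta,\gamma$ are uncorrelated. Lemma 2 therefore gives

$$
9\ell(x)=\ln(1-18x+99x^2-186x^3+72x^4)-27x^4-756x^5+O(x^6).
$$

It follows that

$$
M_1,\dots,M_5=4,\ 28,\ 232,\ 2108,\ 20304 .
$$

As for any moment sequence, $M_{n+1}/M_n$ is nondecreasing.

**Lemma 3.** *For $0<\eta<1/12$:*

*(a) $\ell$ is a concave function of $-\ln(1-7\eta)$.*

*(b) $w/[\eta(1+w)^2]$ is nonincreasing.*

*Proof.* (a) The series for $-(1-7\eta)\ell'$ has nonnegative coefficients, because $M_{n+1}\ge7M_n$ for $n\ge1$.

(b) We need $w+w^2+\eta ww'-\eta w'\ge0$. Put $m_n=M_n/12^n$. The coefficient of $\eta^n$ is nonnegative if

$$
S_n\equiv\frac1{m_n}\sum_{j=1}^{n-1}m_jm_{n-j}\ \ge\ \frac{2(n-1)}{n+2}\qquad(n\ge2).
$$

For $n\le5$, $S_n$ is known exactly. Since $m_n$ decreases,

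$$
S_6\ge2m_1+\frac{2m_2m_4+m_3^2}{m_5},\qquad S_7\ge2m_1+2m_2+\frac{2m_3m_4}{m_5}.
$$

For $n\ge8$ use $S_n\ge\sum_jm_{\min(j,n-j)}$, a bound that increases with $n$, and $m_{j+1}\ge0.8\,m_j$ for $j\ge4$. The resulting values prove the claim:

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9–10 | 11–16 | $\ge17$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $S_n\ge$ | 0.57 | 0.96 | 1.25 | 1.47 | 1.37 | 1.39 | 1.42 | 1.52 | 1.69 | 2 |
| needed | 0.5 | 0.8 | 1 | 1.15 | 1.25 | 1.34 | 1.4 | 1.5 | 1.67 | 2 |

∎

### 3.D Distortions within a triangle

**Lemma 4.** *For $h$ as in Section 3.B, put $y_c=\frac12(|Q_{c,c+1}|^2+|Q_{c,c-1}|^2)$ and $\eta_c=y_c/D_c^2$. If every $\eta_c<1/12$, then $h>0$ and*

$$
f(h)\ge\sum_c{\cal L}(D_c,y_c).
$$

*Proof.* Define $\bar\eta$ by $(1-7\bar\eta)^3=\prod_c(1-7\eta_c)$. Lemma 3(a) gives $\sum_c\ell(\eta_c)\le3\ell(\bar\eta)$, and $\ell$ is decreasing. By (6), it suffices to find $x'\le\bar\eta$ with $\langle\ln{\cal P}\rangle\ge9\ell(x')$.

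Put

$$
x=e_1/3,\qquad d_c=x_c-x,\qquad V=\tfrac16\sum_cd_c^2,\qquad W=d_1d_2d_3+xV.
$$

Then $e_2=3x^2-3V$ and $e_3=x^3-4xV+W$. The inequalities $e_2\ge0$, $e_1e_2\ge9e_3$ and Schur's inequality $e_1^3+9e_3\ge4e_1e_2$ give

$$
0\le V\le x^2,\qquad0\le W\le3xV.
$$

We may assume $x>0$. Our choice is

$$
x'=x+\Delta,\qquad\Delta=\tfrac53V+\tfrac72W .
$$

*Step 1: $x'\le\bar\eta$.* The inequality of arithmetic and geometric means, applied on each bond, gives

$$
\sum_cv_c^2\eta_c\ge\sum_cx_cv_{c+1}v_{c+2}
$$

for all real $v$. Taking $v_c=1$ yields $x\le\frac13\sum_c\eta_c\le\bar\eta<1/12$. So $h>0$ by (5).

Now take $v_c=1-2d_c$. Then $v_1v_2v_3=1-u$, where $u=(12-8x)V+8W$ lies in $[0,0.1]$. On this interval $(1-u)^{2/3}\ge1-0.68u$. Hence

$$
3(1-7\bar\eta)(1-0.68u)\le\sum_cv_c^2(1-7\eta_c)\le3(1-7x)-(60-168x)V-84W .
$$

Using $\bar\eta\ge x$ and $u\le12V+8W$, we find

$$
21(\bar\eta-x)\ge35.52\,V+(67.68+114.24x)W .
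$$

The right side is at least $21\Delta=35V+73.5W$. Indeed, $W\le3xV$ and $3x(5.82-114.24x)<0.23$ for all $x$.

*Step 2: the means.* Primes on the $a_j$ will denote the coefficients of ${\cal P}_{x'}$. Direct substitution gives

$$
a_1=3x^2(1-4x)-3[(1-7x)V+W],
$$

$$
a_0+6a_1=F(x)-18[(1-7x)V+W],
$$

where $F(x)=1-18x+99x^2-180x^3$. We claim that

$$
a_0+6a_1-\Delta/16\ \ge\ F(x')=a_0'+6a_1'. \tag{7}
$$

Since $-dF/dx=18(1-5x)(1-6x)$ is convex,

$$
F(x)-F(x')-\Delta/16\ge18k\Delta,\qquad k=(1-5\xi)(1-6\xi)-\tfrac1{288},\qquad \xi=x+\Delta/2 .
$$

So (7) holds if $k\ge2/7$ and $k\ge\frac35(1-7x)$.

The bound $\xi<1/12$ gives $k\ge83/288>2/7$. This also settles the second condition for $x\ge3/40$. For $x\le3/40$, the bound $\Delta\le(\frac53+\frac{21}2x)x^2$ gives $\xi\le1.1x$. Then

$$
k-\tfrac35(1-7x)\ge0.396-7.9x+36.3x^2>0 .
$$

*Step 3: the fluctuations.* Put $\theta=a_1/a_1'$. We have $0\le\theta\le1$ and $a_1\le1/72$. We claim that

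$$
a_2-\theta a_2'\le\Delta/72,\qquad0\le a_3\le\theta a_3'. \tag{8}
$$

If $e_2=0$, then $a_1=a_2=a_3=0$ and (8) is immediate. Otherwise let $r=e_3/e_2\le x/3$. Then

$$
\frac{a_2}{a_1}=\frac{2r(1-12x)}{1-3x-3r},\qquad\frac{a_3}{a_1}\le\frac{4x\sqrt{3r}\,(1-4r)}{1-3x-3r}.
$$

Both right sides increase with $r$, and at $r=x/3$ they equal the corresponding ratios for ${\cal P}_x$. The first of those ratios is $\frac23x(1-12x)/(1-4x)$, whose derivative is at least $-1$ on $[0,1/12]$. The second increases with $x$. This proves (8).

Let $S=a_0+a_1\alpha-a_2\beta$. Combining (7), (8), $\beta\le9/2$ and $\langle{\cal P}_{x'}\rangle\le F(x')$, we obtain

$$
S\pm\theta a_3'\gamma\ \ge\ \theta\,{\cal P}_{x'}(\pm{\bf k})+(1-\theta)\langle{\cal P}_{x'}\rangle>0 .
$$

Finally, use the parity of $\gamma$, the concavity of the logarithm and Jensen's inequality:

$$
\begin{aligned}
\langle\ln{\cal P}\rangle&=\tfrac12\langle\ln(S^2-a_3^2\gamma^2)\rangle\ \ge\ \langle\ln(S+\theta a_3'\gamma)\rangle\\
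&\ge\theta\langle\ln{\cal P}_{x'}\rangle+(1-\theta)\ln\langle{\cal P}_{x'}\rangle\ \ge\ 9\ell(x').
\end{aligned}
$$

∎

### 3.E Sharing a site between two triangles

**Lemma 5.** *Let $D>\sqrt{12y}$ and $y_++y_-=2y$ with $y_\pm\ge0$. There exist $D_\pm>\sqrt{12y_\pm}$ such that $D_++D_-=2D$ and*

$$
{\cal L}(D_+,y_+)+{\cal L}(D_-,y_-)\ge2{\cal L}(D,y).
$$

*Proof.* ${\cal L}$ is strictly concave in $D$. Its derivative $(1+w)/D$ falls from $\infty$ to $0$ as $D$ increases from $\sqrt{12y}$. For $g>0$ let

$$
\Psi(g,y)=\max_D\,[{\cal L}(D,y)-gD],
$$

and let $D(g,y)$ be the maximizer. At the maximum,

$$
y=\frac{\eta(1+w)^2}{g^2},\qquad\frac{\partial\Psi}{\partial y}=-\frac{g^2w}{2\eta(1+w)^2}.
$$

So $\Psi$ is convex in $y$, by Lemma 3(b).

Since $\sqrt{12y_+}+\sqrt{12y_-}<2D$, we can choose $g$ so that $D_\pm=D(g,y_\pm)$ sum to $2D$. Then

$$
\sum_\pm{\cal L}(D_\pm,y_\pm)=\sum_\pm\Psi(g,y_\pm)+2gD\ge2\Psi(g,y)+2gD\ge2{\cal L}(D,y).
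$$

∎

*Proof of the Proposition.* Each site $i$ belongs to two triangles. Their values of $y$, as defined in Lemma 4, sum to $2q_i^2$. Split $D_i$ between them by Lemma 5. This writes $D-K(Q)=\sum_th_t$, with every $h_t$ satisfying the hypothesis of Lemma 4. Lemmas 1, 4 and 5, applied in that order, give (4). ∎

The same decomposition shows that $K(Q)\le2\sqrt3\,{\rm diag}(q_i)$, on the plane or on a torus.

## 4. THE GLOBAL MINIMUM

### 4.A Zero-point energy

Given any field $Q$ on $\Lambda$ and any $\nu>2\sqrt3$, we choose

$$
\lambda_i=\nu q_i .
$$

Sites with $q_i=0$ decouple and contribute nothing below. The matrix $\hat Q_{ij}=Q_{ij}/\sqrt{q_iq_j}$ has norm at most $2\sqrt3$. For a frequency $\omega\ne0$, define

$$
D_i=\sqrt{\lambda_i^2+\omega^2},\qquad\eta_i=q_i^2/D_i^2,\qquad\tilde Q=D^{-1/2}QD^{-1/2}=\eta^{1/4}\hat Q\,\eta^{1/4}.
$$

Thus $\|\tilde Q\|^2\le12/\nu^2<1$.

The Bogoliubov energies of $\hat h$ are the absolute values of the eigenvalues of $\sigma_z(\lambda-K)$. Consequently

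$$
E_0=\int\frac{d\omega}{2\pi}\ln\big|\det(1-U\tilde QU^\dagger\tilde Q^\dagger)\big|,\qquad U=\frac{D}{\lambda+i\omega}.
$$

The unitary $U$ carries the Berry phases and obstructs reflection positivity. It can, however, only raise the energy. Expand the logarithm and use Hölder's inequality,

$$
|{\rm Tr}(U\tilde QU^\dagger\tilde Q^\dagger)^n|\le{\rm Tr}(\tilde Q\tilde Q^\dagger)^n .
$$

This shows that the integrand is at least $\ln\det(1-\tilde Q\tilde Q^\dagger)$.

In the expansion of this last quantity, the terms with $2n<L$ are the same as for the periodic extension of $Q$ to the plane. The remaining terms on the torus are controlled by

$$
{\rm Tr}(\tilde Q\tilde Q^\dagger)^n\le4(12/\nu^2)^{n-1}\sum_i\eta_i .
$$

The Proposition therefore gives

$$
d(\omega)\equiv\frac{\ln\det(1-\tilde Q\tilde Q^\dagger)}{|\Lambda|}-2\,{\rm av}\,\ell(\eta_i)\ \ge\ -\epsilon_L\,{\rm av}\,\eta_i . \tag{9}
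$$

Here $\epsilon_L\to0$ at fixed $\nu$, independently of $Q$ and $\omega$. The frequency integrals are

$$
\int\frac{d\omega}{2\pi}\,2\ell(\eta_i)=q_i\Big(\int\!\sqrt{\nu^2-s}\,d\sigma-\nu\Big),\qquad\int\frac{d\omega}{2\pi}\,\eta_i=\frac{q_i}{2\nu}.
$$

Let ${\cal E}_\nu[Q]$ be the expression in (3) evaluated at $\lambda=\nu q$. We have shown that

$$
E[Q]\ \ge\ {\cal E}_\nu[Q]\ \ge\ -Q_\nu^2+{\rm av}(q_i-Q_\nu)^2+\int\frac{d\omega}{4\pi}\,d(\omega). \tag{10}
$$

The last term is at least $-\epsilon_L\,{\rm av}\,q_i/(4\nu)$, and the square absorbs it up to $o(1)$. Letting $L\to\infty$ and then $\nu\downarrow\nu_*$ gives $\liminf\inf_QE[Q]\ge-Q_*^2$.

For $Q=Q_*Q^0$, the reflections and translations are symmetries that act transitively on the sites. Since $E_0$ is concave in $\lambda$, the supremum in (3) may be taken over uniform $\lambda$. This gives

$$
E[Q_*Q^0]=Q_*^2-2Q_*\min_{\nu\ge2\sqrt3}Q_\nu^{(L)},
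$$

where $Q_\nu^{(L)}$ is (2) computed with the spectrum on the torus. It converges to $Q_\nu$ uniformly in $\nu$. Theorem 1(i) follows.

### 4.B Uniqueness of the amplitudes

For use in Section 5 we allow $Q$ to be random, with expectation $\mathbb E$. We assume only that

$$
\limsup_{L\to\infty}\mathbb E\,{\cal E}_\nu[Q]\le-Q_*^2\quad\text{for every }\nu>2\sqrt3. \tag{11}
$$

The hypothesis of Theorem 1(ii) implies (11).

By (10), $\limsup\mathbb E\,{\rm av}(q_i-Q_\nu)^2\le Q_\nu^2-Q_*^2$. Letting $\nu\downarrow\nu_*$ shows that $q_i\to Q_*$ in mean square.

Pass to a subsequence along which all the limits

$$
\hat M_n=\lim\mathbb E\,|\Lambda|^{-1}{\rm Tr}(\hat Q\hat Q^\dagger)^n\le12^n
$$

exist. At a random site, $\eta_i$ tends in probability to $\eta=Q_*^2/(\nu^2Q_*^2+\omega^2)$. Hence

$$
\mathbb E\,d(\omega)\to G(\eta)=\sum_{n\ge1}\frac{M_n-\hat M_n}{n}\,\eta^n ,
$$

and $G\ge0$ by (9). Fatou's lemma and (10) give $\int G(\eta)\,d\omega/4\pi\le Q_\nu^2-Q_*^2$. Letting $\nu\downarrow\nu_*$ forces $G\equiv0$. Thus

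$$
\hat M_n=M_n\quad\text{for all }n. \tag{12}
$$

The kagomé lattice has no 4-cycles, so

$$
(\hat Q\hat Q^\dagger)^2_{ii}=\Big(\sum_j|\hat Q_{ij}|^2\Big)^2+\sum_j\sum_{k\ne i}|\hat Q_{ij}|^2|\hat Q_{jk}|^2 .
$$

Since $\sum_j|\hat Q_{ij}|^2\to4$ in probability, this gives $\hat M_2=32-4\lim\mathbb E\,{\rm av}|\hat Q_{ij}|^4$. Now $\hat M_2=28$ forces $\mathbb E\,{\rm av}(|\hat Q_{ij}|^2-1)^2\to0$. So $|Q_{ij}|\to Q_*$ in probability. The convergence also holds in mean square, because $\mathbb E\,{\rm av}|Q_{ij}|^2=\mathbb E\,{\rm av}\,q_i^2\to Q_*^2$.

### 4.C Uniqueness of the phases

We may now replace each $\hat Q_{ij}$ by its phase without affecting (12). Each $2\times2$ bond block $K_{ij}$ of $K(\hat Q)$ then lies in $SU(2)$. The part $K_t$ of $K$ on one triangle has eigenvalues $0,\pm\sqrt3$.

We use a determinant identity of Ihara–Bass type [13]. For large $\zeta$ put

$$
g=\frac{\zeta^2-1}{\zeta(\zeta^2-3)},\qquad \Gamma_t=g^{-1}(\zeta-K_t)^{-1},\qquad z=2\zeta-\frac1g .
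$$

The diagonal blocks of $\Gamma_t$ equal $1$. For a triangle $ijk$ its off-diagonal blocks are

$$
(\Gamma_t)_{ij}=\frac{\zeta K_{ij}+K_{ik}K_{kj}}{\zeta^2-1}.
$$

Each of these is $r=\sqrt{\zeta^2+1}/(\zeta^2-1)$ times an element of $SU(2)$.

Let $\Gamma=\bigoplus_t\Gamma_t$ act on pairs (site, triangle containing it). Let $P$ exchange the two pairs at each site, and let $\iota$ copy a site amplitude to both pairs. Then $\iota\iota^\dagger=1+P$ and $g(z-K)=1+\iota^\dagger(\Gamma^{-1}-1)\iota$. Therefore

$$
\det\big[g(z-K)\big]=\frac{\det[1-P(\Gamma-1)]}{\det\Gamma}.
$$

The denominator does not depend on the phases.

The logarithm of the numerator is a sum over closed non-backtracking walks on the honeycomb lattice of triangles. The only such walks shorter than 12 steps are the short cycles ${\cal C}$. So

$$
\ln\det(z-K)={\rm const}-2\sum_{\cal C}r^{|{\cal C}|}\,{\rm tr}\,U_{\cal C}+O(r^{12}|\Lambda|),
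$$

where $U_{\cal C}\in SU(2)$ is the product of the normalized blocks around ${\cal C}$.

Every short cycle is symmetric about a mirror line through two of its sites. In the state $Q^0$ its two halves therefore give inverse matrices, and $U_{\cal C}=1$. By (12), $\mathbb E\ln\det(z-K)/|\Lambda|$ has the same limit as for $Q^0$. Since $2-{\rm tr}\,U_{\cal C}\ge0$, we conclude that

$$
\limsup\mathbb E\,{\rm av}(2-{\rm tr}\,U_{\cal C})=O(r^2)
$$

for both kinds of short cycle. Also ${\rm tr}\,U_{\cal C}=2\cos\Phi_{\cal C}+O(1/\zeta)$. Letting $\zeta\to\infty$ completes the proof of Theorem 1(ii).

For part (iii), write $Q=Q^0e^{i\vartheta}$. On each triangle solve $\vartheta_{ij}=\varphi_{i,t}+\varphi_{j,t}$, and put $\psi_i=\varphi_{i,\rm up}-\varphi_{i,\rm down}$. The bonds of a short cycle alternate between up and down triangles, so its flux is $\pm\sum_{i\in{\cal C}}\psi_i$.

Comparing a 10-cycle with its two hexagons gives $2\psi_i=0$ (mod $2\pi$) at their shared site. Thus $\psi_i\in\{0,\pi\}$, with zero sum around every face of the honeycomb lattice. It can be removed by adding $\pi$ to the three $\varphi_{i,t}$ on a suitable set of triangles. Then $\varphi$ depends only on the site, and it is the required gauge transformation. ∎

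## 5. THE QUANTUM GROUND STATE

The passage from (1) to mean-field theory is a de Finetti argument of a familiar kind [14]. We give a version whose errors are uniform in $L$.

### 5.A Upper bound

Fix $\varepsilon>0$. Choose $\nu$ so that the ground state of $\hat h(\nu,Q^0)$ on $\Lambda$ has density $\kappa+\varepsilon$. This $\nu$ minimizes $Q_\nu^{(L)}$ at that density. Evaluating $\langle\hat h\rangle$ then shows that $|\langle A_{ij}\rangle|\to Q_*(\kappa+\varepsilon)$ on every bond.

Let $\Omega$ be the product of $N$ copies of this Gaussian state. Measure the total boson number $n_i$ at each site. If $n_i\ge n_b$, trace out $n_i-n_b$ of the bosons there. Otherwise replace the state of the site by a fixed state with $n_b$ bosons. The result is an admissible trial state.

Tracing out bosons multiplies one-body expectations by $n_b/n_i$. The operator ${\cal A}_{ij}^\dagger{\cal A}_{ij}$ is nonnegative and bilinear in the one-body operators of its two sites. Its expectation in the trial state is therefore at least

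$$
\Big(\frac{n_b}{N(\kappa+2\varepsilon)}\Big)^2\|{\cal A}_{ij}\chi\Omega\|^2,
$$

where $\chi$ projects onto $n_b\le n_i,n_j\le N(\kappa+2\varepsilon)$.

Local moments of the Gaussian state are bounded in terms of its density. So $\|(1-\chi)\Omega\|=O(N^{-1/2})$ and $\|{\cal A}^\dagger_{ij}\Omega\|=O(N)$. It follows that

$$
\|{\cal A}_{ij}\chi\Omega\|\ge|\langle\Omega|{\cal A}_{ij}\chi|\Omega\rangle|\ge N|\langle A_{ij}\rangle|-O(N^{1/2}).
$$

There are two bonds per site. Letting $\varepsilon\to0$ gives

$$
\limsup E_{\rm gs}/(N|\Lambda|)\le-Q_*^2. \tag{13}
$$

### 5.B Lower bound and bond order

Average the given ground state over $Sp(N)$. This changes no bond energy, and it makes the state symmetric under permutations of the flavor pairs. The $n_b$-boson representation is irreducible, so the state of each site becomes maximally mixed. The second moment of the occupation of any one flavor is then bounded uniformly in $N$ and $L$.

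Measure the pairs $m=1,\dots,k$, with $k=\lfloor N/2\rfloor$, in the coherent-state basis on all sites. Let $\rho$ be the conditional state of pair $N$. Define the random variables

$$
Q_{ij}={\rm Tr}\,\rho A_{ij},\qquad\kappa_i={\rm Tr}\,\rho\,n_i .
$$

Put $C_{ij}=\langle A^{(1)\dagger}_{ij}A^{(2)}_{ij}\rangle$. Let $Y_{ij}$ be the mean, over the measured pairs, of $A_{ij}$ with the boson operators replaced by the measured amplitudes. The coherent-state resolution of the identity and the permutation symmetry give

$$
\mathbb E\,Y^*_{ij}Q_{ij}=C_{ij},\qquad\mathbb E|Y_{ij}|^2=C_{ij}+O(1/N).
$$

Expanding $\mathbb E|Q_{ij}-Y_{ij}|^2\ge0$, we obtain

$$
N^{-2}\langle{\cal A}^\dagger_{ij}{\cal A}_{ij}\rangle=C_{ij}+O(1/N)\le\mathbb E|Q_{ij}|^2+O(1/N). \tag{14}
$$

Next, $\kappa_i$ is the conditional expectation of the mean occupation of the $N-k$ unmeasured pairs. Occupations of different pairs have nonpositive covariance, since their total is fixed. Hence $\mathbb E(\kappa_i-n_b/N)^2=O(1/N)$.

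Use $\rho$ as a trial state for $\hat h(\nu q,Q)$. This gives

$$
{\cal E}_\nu[Q]\le-{\rm av}\,q_i^2+\frac\nu2\,{\rm av}\,q_i(\kappa_i-\kappa).
$$

The moment bound keeps $\mathbb E\,q_i^2$ bounded, so the last term vanishes in expectation. By (14),

$$
\mathbb E\,{\cal E}_\nu[Q]\le E_{\rm gs}/(N|\Lambda|)+o(1).
$$

Together with (10) and (13), this proves that $E_{\rm gs}/(N|\Lambda|)\to-Q_*^2$. It also verifies (11).

Section 4.B now gives $\mathbb E\,{\rm av}\big||Q_{ij}|^2-Q_*^2\big|\to0$. By (14), the positive part of $N^{-2}\langle{\cal A}^\dagger_{ij}{\cal A}_{ij}\rangle-Q_*^2$ has vanishing bond average. The difference itself has vanishing average because the energy converges. Theorem 2 follows. ∎

## 6. COMPARISON WITH EARLIER RESULTS

Sachdev [1,4] found that the state $Q^0$ has gapped bosonic spinons for $\kappa\lesssim0.53$, and $\sqrt3\times\sqrt3$ order above this value. By Theorem 1 these are properties of the true $N=\infty$ minimum. No other saddle point preempts the transition or intervenes at any $\kappa$. On the ordered side, the selection holds against the bond fields of all classical ground states, including noncoplanar and aperiodic ones.

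Tchernyshyov, Moessner and Sondhi [7] proposed a principle of flux expulsion on the basis of the small-$\kappa$ expansion. They noted that on the kagomé lattice the flux cannot be expelled from every loop, which makes the selection delicate. Theorem 1 identifies the cycles from which it is expelled, and it needs neither small $\kappa$ nor uniform $\lambda$. The hexagon condition alone would leave two phases per three-site cell undetermined. The 10-cycles fix them.

Misguich [8] remarks that on kagomé clusters of 36 and 48 sites the lowest mean-field solutions break symmetries. For the energy (3), no such effect survives at nonzero density as $L\to\infty$. The chiral state of Messio, Bernu and Lhuillier [6] is obtained with a second decoupling channel. That is a different functional, to which our theorem does not apply.

## 7. CONCLUSIONS

The $N=\infty$ ground state of the $Sp(N)$ kagomé antiferromagnet is now determined for all $\kappa$. It is the symmetric coplanar state of [1,4], with no modulation of the bonds and no breaking of time reversal in the bond field. The quantum ground state shares its energy and its uniform bond energies to leading order in $N$.

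Two problems remain open here. First, we have not controlled the $1/N$ corrections. Theorem 2 does not exclude a spin-Peierls amplitude that vanishes as $N\to\infty$, and it does not prove deconfinement at finite $N$. Second, the method does not extend directly to the triangular lattice. Lemma 3(b) requires $M_2\le2M_1^2$, which holds here ($28\le32$) and fails there ($90>72$).

## References

1. S. Sachdev, *Quantum antiferromagnets in two dimensions*, arXiv:cond-mat/9303014.
2. D. P. Arovas and A. Auerbach, Phys. Rev. B **38**, 316 (1988).
3. N. Read and S. Sachdev, Phys. Rev. Lett. **66**, 1773 (1991).
4. S. Sachdev, Phys. Rev. B **45**, 12377 (1992).
5. F. Wang and A. Vishwanath, Phys. Rev. B **74**, 174423 (2006).
6. L. Messio, B. Bernu and C. Lhuillier, Phys. Rev. Lett. **108**, 207204 (2012).
7. O. Tchernyshyov, R. Moessner and S. L. Sondhi, Europhys. Lett. **73**, 278 (2006).
8. G. Misguich, Phys. Rev. B **86**, 245132 (2012).
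9. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
10. E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).
11. R. L. Frank and E. H. Lieb, Phys. Rev. Lett. **107**, 066801 (2011).
12. D. Gontier, T. Roussigné and É. Séré, arXiv:2510.24230.
13. H. Bass, Int. J. Math. **3**, 717 (1992); Y. Watanabe and K. Fukumizu, arXiv:1103.0605.
14. G. A. Raggio and R. F. Werner, Helv. Phys. Acta **62**, 980 (1989); F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).
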